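\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\Z_{(p)}}
\DeclareMathOperator{\tow}{tow}

\newcounter{stm}[section]
\renewcommand{\thestm}{\thesection.\arabic{stm}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[stm]{Theorem}
\newtheorem{prop}[stm]{Proposition}
\newtheorem{lem}[stm]{Lemma}
\newtheorem{cor}[stm]{Corollary}
\newtheorem{probl}[stm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[stm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[stm]{Example}
\newtheorem{rem}[stm]{Remark}
\newtheorem{con}[stm]{Construction}

\begin{document}

\title{Trees of small diameter with a prescribed eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C50, 11R80; Secondary 05C05, 11C08, 15A18}
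\keywords{totally real algebraic integer, tree eigenvalue, diameter, tree fraction, partial fractions, local-global principle, tree-depth}

\begin{abstract}
An algebraic integer is totally real if all its conjugates are real. By a theorem of Salez, every such number is an eigenvalue of a finite tree. We determine, up to an additive constant, how large the diameter of this tree has to be. Every totally real algebraic integer of degree $d$ is an eigenvalue of a tree of diameter at most $2\log^*d+22$, where $\log^*$ is the iterated logarithm. For every $d$, some of these numbers require diameter at least $2\log^*d-3$. In particular, no fixed diameter is sufficient.

The upper bound follows from a local-global principle: from radius three on, the only obstructions come from the primes smaller than $d$. The lower bound comes from the prime $2$. It remains asymptotically valid for the tree-depth of arbitrary integer matrices.
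\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

The question of which numbers are eigenvalues of graphs connects spectral graph theory with the arithmetic of quadratic forms and with the theory of sparse random matrices.

An eigenvalue of a finite graph is a root of a monic integer polynomial with real roots, that is, a totally real algebraic integer. Hoffman \cite{Hof} conjectured that there are no other restrictions, and Estes \cite{Est} proved this. Bass, Estes and Guralnick \cite{BEG} and Kummer \cite{Kum} then studied quantitative versions, bounding the size of a symmetric integer matrix with a given eigenvalue in terms of the degree of the eigenvalue.

Salez \cite{Sal} proved that the graph can always be taken to be a tree. As a consequence he identified the atoms of the limiting spectral measure of sparse random graphs. The least number of vertices of such a tree appears in his later work \cite{Sal2} as a measure of complexity of an algebraic integer.

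Another basic parameter of a tree is its diameter. The trees of \cite{Sal} are built by two operations: gluing rooted trees at their roots, and adding a new root. The first operation keeps the height, and the second increases it by one. One may ask how often the second operation is really needed, and in particular whether a bounded number of times is enough. We have not seen this question posed in print, and we know of no earlier lower bound which grows with the degree.

In this paper we answer the question. Let $\rho_d$ be the least number such that every totally real algebraic integer of degree $d$ is an eigenvalue of a tree of radius at most $\rho_d$. We prove that
\[
\log^*d-1\leqslant\rho_d\leqslant\log^*d+11 .
\]
The statement and the definitions are given in Section \ref{secRadius}. In Section \ref{secFractions} we recall tree fractions and restate the problem as a membership problem in a sequence of additive monoids. This reformulation is due to Salez; we keep track of the height in it. The lower bound is proved in Section \ref{secTwo} by counting tree fractions modulo $2$.

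In Section \ref{secLocal} we show that the monoids are groups from the third one on, which reduces the problem to one prime at a time. The main step is made in Section \ref{secPrime}. Suppose that all fractions with one of two coprime denominators of degree $k$ are available at some level. We show that the same holds at the next level for two denominators of degree exponential in $k$. The proof of the upper bound is self-contained and does not use the theorems of Estes or Salez.

In the last Section \ref{secDepth} we allow cycles and arbitrary integer weights, and show that this does not change the asymptotics of the answer.

\section{The radius of an algebraic integer}\label{secRadius}

All trees are finite. For a tree $T$ let $\varphi_T(x)$ be the characteristic polynomial of its adjacency matrix. Its roots are the \emph{eigenvalues} of $T$. The \emph{height} of a rooted tree is the largest distance from the root to a vertex. The \emph{radius} of a tree is the least height over all choices of the root. A tree of diameter $\delta$ has radius $\lceil\delta/2\rceil$.

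\begin{defin}
For a totally real algebraic integer $\lambda$, let $\rho(\lambda)$ be the least radius of a tree with eigenvalue $\lambda$. Let $\rho_d$ be the supremum of $\rho(\lambda)$ over all such $\lambda$ of degree $d$.
\end{defin}

\begin{ex}\label{exStar}
The star with $k$ leaves has eigenvalues $\pm\sqrt k$. Hence $\rho(\lambda)\leqslant1$ whenever $\lambda^2\in\Z$.
\end{ex}

Define the tower function and the iterated logarithm by
\[
\tow(0)=1,\qquad \tow(h+1)=2^{\tow(h)},\qquad
\log^*d=\min\{h\geqslant0\mid \tow(h)\geqslant d\}.
\]

\begin{thm}\label{thmMain}
For every $d\geqslant1$ we have
\[
\log^*d-1\leqslant\rho_d\leqslant\log^*d+11 .
\]
Thus every totally real algebraic integer of degree $d$ is an eigenvalue of a tree of diameter at most $2\log^*d+22$, and some such number is not an eigenvalue of any tree of diameter less than $2\log^*d-3$.
\end{thm}

The two inequalities are Corollary \ref{corLower} and Theorem \ref{thmUpper} below. We have not tried to optimize the constants.

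\section{Tree fractions}\label{secFractions}

Let $T$ be a tree with root $o$. The components $T_1,\ldots,T_m$ of $T\setminus o$, rooted at the neighbours of $o$, are called the \emph{branches} of $T$. For a vertex $v$, let $T_v$ be the tree formed by $v$ and its descendants, rooted at $v$. Put
\[
G_T(x)=\frac{\varphi_{T_1}(x)\cdots\varphi_{T_m}(x)}{\varphi_T(x)} .
\]
This is the diagonal entry of the resolvent at the root. It vanishes at infinity. The following recursion is classical, see \cite{God}. In \cite[Section 3]{AB} the resulting branched continued fractions are called tree fractions.

\begin{lem}\label{lemRec}
Over any field we have
\begin{equation}\label{eqRec}
\varphi_T=\Bigl(x-\sum_{i=1}^mG_{T_i}\Bigr)\prod_{i=1}^m\varphi_{T_i},\qquad
\frac1{G_T}=x-\sum_{i=1}^mG_{T_i},\qquad
\varphi_T=\prod_{v\in T}\frac1{G_{T_v}} .
\end{equation}
\end{lem}

\begin{proof}
The first identity is the Schur complement formula for the block of all vertices other than $o$. The second is a restatement of the first, and the third follows by induction.
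\end{proof}

\begin{con}[cf.\ \cite{Sal}]\label{conMonoids}
Let $\lambda\neq0$ be a totally real algebraic integer. Put $y=\lambda^2$ and $L=\Q(y)$. Let $M_0=\{0\}$, and let $M_{h+1}\subset L$ be the additive monoid generated by the numbers
\[
\frac1{y(1-s)},\qquad s\in M_h,\quad s\neq1 .
\]
By induction, $M_0\subset M_1\subset M_2\subset\cdots$. The monoid $M_1$ is generated by $1/y$. The monoid $M_2$ is generated by the numbers $1/(y-k)$, where $k\neq y$ is a nonnegative integer.
\end{con}

\begin{prop}\label{propMonoid}
We have $\rho(\lambda)\leqslant h$ if and only if $1\in M_h$.
\end{prop}

\begin{proof}
Call a rooted tree $T$ \emph{nonsingular} if $\varphi_{T_v}(\lambda)\neq0$ for all its vertices $v$. In this case put $w(T)=G_T(\lambda)/\lambda$. Let $T$ be a rooted tree with nonsingular branches $T_i$, and let $s=\sum_iw(T_i)$. By \eqref{eqRec},
\begin{equation}\label{eqValue}
\varphi_T(\lambda)=\lambda(1-s)\prod_i\varphi_{T_i}(\lambda).
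\end{equation}
So $T$ is nonsingular exactly when $s\neq1$, and then $w(T)=1/(y(1-s))$. It follows by induction that $M_h$ is the set of sums $\sum_iw(T_i)$ over all finite, possibly empty, families of nonsingular trees of height less than $h$.

If $1\in M_h$, attach the corresponding family to a new root. The resulting tree has height at most $h$, and it has the eigenvalue $\lambda$ by \eqref{eqValue}.

Conversely, let $T$ have height at most $h$ and eigenvalue $\lambda$. Among the vertices $v$ with $\varphi_{T_v}(\lambda)=0$ choose one farthest from the root. The branches of $T_v$ are nonsingular and have height less than $h$. Applying \eqref{eqValue} to $T_v$, we get $1\in M_h$.
\end{proof}

\begin{ex}\label{exMultiple}
Every $\lambda$ has a positive integer multiple which is an eigenvalue of a tree of diameter at most four. Indeed, let $F(t)$ be the minimal polynomial of $y$, with roots $0<y_1<\cdots<y_e$. Choose rational numbers $0\leqslant k_1<y_1<k_2<\cdots<k_e<y_e$. In the expansion
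\begin{equation}\label{eqPartial}
\frac{F(t)}{\prod_i(t-k_i)}=1-\sum_{i=1}^e\frac{n_i}{t-k_i},\qquad
n_i=-\frac{F(k_i)}{\prod_{l\neq i}(k_i-k_l)},
\end{equation}
all $n_i$ are positive rational numbers. (The same computation solves the inverse eigenvalue problem for arrow matrices, see \cite[Proposition 4.1]{AB}.) If $N$ clears all denominators, then $1=\sum_iN^2n_i/(N^2y-N^2k_i)$, and so $\rho(N\lambda)\leqslant2$.
\end{ex}

Hence the field $\Q(\lambda)$ alone cannot force $\rho(\lambda)$ to be large. The obstruction has to come from the reduction of $\lambda$ at some prime.

\section{Reduction modulo two}\label{secTwo}

Modulo $2$, two branches with the same tree fraction cancel in \eqref{eqRec}. Therefore only finitely many fractions occur at each height. This kind of counting is standard for structures of bounded depth, see \cite[Chapter 6]{NO}.

\begin{prop}\label{propTwo}
If $T$ has height at most $h$, then every irreducible factor of $\varphi_T$ in $\F_2[x]$ has degree at most $\tow(h+1)$.
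\end{prop}

\begin{proof}
Let $E_h\subset\F_2(x)$ be the set of fractions $G_T$ of all rooted trees of height at most $h$. Let $D_h$ be the largest degree of the reduced denominator of an element of $E_h$. We have $E_0=\{1/x\}$ and $D_0=1$.

By \eqref{eqRec}, every element of $E_{h+1}$ has the form $1/(x+\sum_{g\in E}g)$ for a subset $E\subset E_h$. Hence $|E_{h+1}|\leqslant2^{|E_h|}$, and so $|E_h|\leqslant\tow(h)$. Bringing the sum to a common denominator, we get
\[
D_{h+1}\leqslant1+\tow(h)D_h .
\]
Since $1+u\log_2u\leqslant2^u$ for $u\geqslant2$, induction gives $D_h\leqslant\tow(h+1)$.

By the last identity in \eqref{eqRec}, an irreducible factor of $\varphi_T$ divides the reduced denominator of some $G_{T_v}\in E_h$. So its degree is at most $D_h$.
\end{proof}

\begin{ex}
We have $E_1=\{1/x,\ x/(x^2+1)\}$. The reduced denominators of the elements of $E_2$ are $x$, $(x+1)^2$, $x^3$ and $(x^2+x+1)^2$. The minimal polynomial $x^3+x^2-2x-1$ of $2\cos(2\pi/7)$ is irreducible modulo $2$. Hence this number is not an eigenvalue of a tree of diameter at most four. It is an eigenvalue of the path on six vertices, so $\rho(2\cos(2\pi/7))=3$.
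\end{ex}

\begin{lem}\label{lemInert}
For every $d$ there is a totally real algebraic integer of degree $d$ whose minimal polynomial is irreducible modulo $2$.
\end{lem}

\begin{proof}
Let $g\in\Z[x]$ be monic of degree $d$ and irreducible modulo $2$. Put
\[
f(x)=\prod_{i=1}^d(x-2Ni)+g(x)-x^d .
\]
Then $f$ is monic and $f\equiv g\pmod 2$. At the points $x=N,3N,\ldots,(2d+1)N$ the product alternates in sign and has absolute value at least $N^d$, while $g(x)-x^d=O(N^{d-1})$. So $f$ has $d$ real roots for large $N$.
\end{proof}

\begin{cor}\label{corLower}
We have $\rho_d\geqslant\log^*d-1$.
\end{cor}

\begin{proof}
Take $\lambda$ from Lemma \ref{lemInert}. If it is an eigenvalue of a tree $T$ of height $h$, then its minimal polynomial divides $\varphi_T$ in $\Z[x]$. Hence $d\leqslant\tow(h+1)$ by Proposition \ref{propTwo}.
\end{proof}

\section{The local-global principle}\label{secLocal}

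In this section and the next one we fix $\lambda$ and use the notation of Construction \ref{conMonoids}. In view of Example \ref{exStar}, we assume that $y\notin\Z$. Let $F$ be the minimal polynomial of $y$, let $e$ be its degree, and let $y_1,\ldots,y_e$ be its roots. They are distinct and positive. We identify $L\otimes\R$ with $\R^e$ by means of the real embeddings.

The number of copies of a branch cannot be negative. We first show that this restriction disappears at height three. Passing from the monoid to a group is also the strategy of \cite{Sal}; we need it to happen at a height which does not depend on $\lambda$.

\begin{lem}\label{lemGroup}
Every element of $L$ has a positive integer multiple in $M_3$. For $h\geqslant3$ the monoid $M_h$ is a group.
\end{lem}

\begin{proof}
Let $C\subset\R^e$ be the convex cone generated by $M_3$. Choose an integer $K>\max_jy_j$. For a positive rational number $a$ put
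\[
u(a)=\frac1y+\frac a{y-K}\in L .
\]
The $j$-th coordinate of $u(a)$ is an affine function of $a$ with nonzero slope. It vanishes at $a_j=(K-y_j)/y_j$. The numbers $a_j$ are positive, irrational and pairwise distinct.

If $N$ is a positive multiple of the denominator of $a$, then $Nu(a)\in M_2$. For large $N$ we get $1/(y(1-Nu(a)))\in M_3$. Multiplying by $N$ and letting $N\to\infty$, we see that $-1/(y\,u(a))$ lies in the closure $\overline C$.

Let $a$ tend to $a_j$ from either side. The $j$-th coordinate of $-1/(y\,u(a))$ tends to $+\infty$ from one side and to $-\infty$ from the other, while the remaining coordinates stay bounded. Hence $\overline C$ contains the whole $j$-th coordinate axis. Thus $\overline C=\R^e$, and since $C$ is convex, $C=\R^e$.

By Carath\'eodory's theorem, any $z\in L$ is a nonnegative combination of linearly independent elements of $M_3$. All these vectors lie in $L$, so the coefficients are rational. This proves the first claim. If $z\in M_h$, choose $N\geqslant1$ with $-Nz\in M_3$. Then $-z=-Nz+(N-1)z\in M_h$.
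\end{proof}

\begin{con}
Fix a prime $p$, and let $\Zp$ be the ring of rational numbers with denominators prime to $p$. For $h\geqslant3$ put
\[
\Lambda_h=\{s/m\mid s\in M_h,\ m\in\Z,\ p\nmid m\}.
\]
By Lemma \ref{lemGroup}, this is a $\Zp$-submodule of $L$ which contains a basis of $L$ over $\Q$. We have $\Lambda_3\subset\Lambda_4\subset\cdots$.
\end{con}

The defining recursion of the monoids survives the localization.

\begin{lem}\label{lemLocalRec}
If $h\geqslant3$, $s\in\Lambda_h$ and $s\neq1$, then $1/(y(1-s))\in\Lambda_{h+1}$.
\end{lem}

\begin{proof}
Give $L$ the topology induced from the algebra $L\otimes\Q_p$. Inversion is continuous at every nonzero element of $L$, since such an element is a unit of this algebra. The subgroup $\Lambda_{h+1}$ contains the $\Zp$-span of a basis, so it is open in $L$. Therefore it is also closed in $L$.

Write $s=s'/m$ with $s'\in M_h$ and $p\nmid m$. Choose integers $c_\nu$ converging to $1/m$ in $\Q_p$. Since $M_h$ is a group, $s_\nu=c_\nu s'\in M_h$, and $s_\nu\to s$. For large $\nu$ we have $s_\nu\neq1$ and $1/(y(1-s_\nu))\in M_{h+1}$. It remains to pass to the limit.
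\end{proof}

\begin{prop}\label{propLocalGlobal}
Let $h\geqslant3$. Then $\rho(\lambda)\leqslant h$ if and only if $1\in\Lambda_h$ for every prime $p<e$.
\end{prop}

\begin{proof}
The set $M_h\cap\Z$ is an ideal of $\Z$. The condition $1\in\Lambda_h$ says that this ideal is not contained in $p\Z$. By Proposition \ref{propMonoid}, the inequality $\rho(\lambda)\leqslant h$ is therefore equivalent to this condition for all primes.

For $p\geqslant e$ the condition always holds. Indeed, apply \eqref{eqPartial} with $k_i=i-1$. The differences $k_i-k_l$ are prime to $p$, so $n_i\in\Zp$. Putting $t=y$, we get $1=\sum_in_i/(y-k_i)\in\Lambda_3$.
\end{proof}

\section{Partial fractions at one prime}\label{secPrime}

We keep the prime $p$ fixed. All polynomials in this section lie in $\Zp[t]$. Two monic polynomials are called \emph{coprime} if their reductions modulo $p$ are coprime. In this case they generate the unit ideal of $\Zp[t]$, because their resultant is a unit.

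\begin{defin}
A polynomial $Q$ is \emph{admissible} if it is monic and $Q(y)\neq0$. For such $Q$ put
\[
V(Q)=\{N(y)/Q(y)\mid \deg N<\deg Q\}\subset L .
\]
We say that $\Lambda_h$ \emph{has a pair of degree} $k$ if it contains $V(Q_1)$ and $V(Q_2)$ for two coprime admissible polynomials $Q_1,Q_2$ of degree $k$.
\end{defin}

The polynomials $t$ and $t-1$ are admissible. If $Q'$ is a monic divisor of $Q$, then $V(Q')\subset V(Q)$.

\begin{lem}\label{lemInvert}
Let $h\geqslant3$ and $V(Q)\subset\Lambda_h$.
\begin{enumerate}
\item If $P$ is admissible and $\deg P=\deg Q$, then $Q(y)/(yP(y))\in\Lambda_{h+1}$.
\item If $\deg Q\geqslant e$, then $1\in\Lambda_h$.
\end{enumerate}
\end{lem}

\begin{proof}
For every monic $P$ of the same degree as $Q$, the number $s=1-P(y)/Q(y)$ lies in $V(Q)$. The first claim now follows from Lemma \ref{lemLocalRec}. For the second one take $P=t^{\deg Q-e}F$.
\end{proof}

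So we have to make the denominators large. We begin with a slow procedure.

\begin{lem}\label{lemStart}
The module $\Lambda_{11}$ has a pair of degree $5$.
\end{lem}

\begin{proof}
Suppose that $V((t-1)^k)\subset\Lambda_h$. Lemma \ref{lemInvert}, applied with $Q=(t-1)^i$ and $P=t^i$, gives $(y-1)^i/y^{i+1}\in\Lambda_{h+1}$ for $1\leqslant i\leqslant k$. Also $1/y\in\Lambda_{h+1}$. These elements are expressed through $y^{-1},\ldots,y^{-k-1}$ by a triangular integer matrix with diagonal entries $\pm1$. Hence $V(t^{k+1})\subset\Lambda_{h+1}$.

Suppose that $V(t^k)\subset\Lambda_h$. In the same way we get $y^{i-1}/(y-1)^i\in\Lambda_{h+1}$ for $1\leqslant i\leqslant k$. Hence $V((t-1)^k)\subset\Lambda_{h+1}$.

We have $V(t-1)\subset\Lambda_3$, since $1/(y-1)\in M_2$. Applying the two steps in turn, we obtain $V(t^5)\subset\Lambda_{10}$ and $V((t-1)^5)\subset\Lambda_{11}$.
\end{proof}

In the fast procedure we let $P$ run through many polynomials at once.

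\begin{con}\label{conPi}
Let $k\geqslant1$ and $j=\lfloor(k+1)/2\rfloor$. Consider all monic irreducible polynomials in $\F_p[t]$ of degree at most $j$, except $t$ and $t-1$. Lift each of them to an admissible polynomial $\pi$. This is possible, since we may add $p$ to the constant term. Let $\Pi$ be the product of these lifts, and put
\[
W=t^k(t-1)^k,\qquad D=W\Pi .
\]
The polynomial $t^{p^j}-t$ is a product of distinct irreducible polynomials of degree at most $j$ over $\F_p$. Therefore
\begin{equation}\label{eqDegPi}
\deg\Pi\geqslant p^j-2\geqslant2^j-2 .
\end{equation}
Let $S\subset L$ be the $\Zp$-span of the numbers $1/P(y)$, where $P$ runs through the admissible polynomials of degree $k$.
\end{con}

\begin{lem}\label{lemSpan}
If $\deg N\leqslant\deg D-k$, then $N(y)/D(y)\in S$.
\end{lem}

\begin{proof}
For every $m\geqslant0$, the polynomials $t^{m-i}(t-1)^i$, $0\leqslant i\leqslant m$, form a basis of the module of polynomials of degree at most $m$. Indeed, their lowest terms are $\pm t^{m-i}$. Hence, for an admissible $B$ of degree $k-m$,
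\begin{equation}\label{eqBern}
\frac{b(y)}{B(y)\,y^m(y-1)^m}\in S\qquad\text{whenever }\deg b\leqslant m,
\end{equation}
because this number is a combination of the numbers $1/(B(y)y^i(y-1)^{m-i})$.

Let $\pi$ be one of the factors of $\Pi$, and let $l=\deg\pi$. Apply \eqref{eqBern} with $B=\pi$ and $m=k-l$. It says that $N_\pi(y)/D(y)\in S$, where
\[
N_\pi=b\cdot t^l(t-1)^l\,\Pi/\pi,\qquad \deg b\leqslant k-l .
\]
Note that $\deg N_\pi\leqslant k+\deg\Pi=\deg D-k$. The polynomial $t^l(t-1)^l\Pi/\pi$ is invertible modulo $\pi$, and $k-l\geqslant l-1$ by the choice of $j$. So we can choose $b$ in such a way that $N_\pi\equiv N\pmod\pi$.

Each $N_\pi$ is divisible by all the other factors of $\Pi$, and the factors are pairwise coprime. Hence $N-\sum_\pi N_\pi=\Pi N_0$ with $\deg N_0\leqslant k$. Finally, $N_0(y)/W(y)\in S$ by \eqref{eqBern} with $B=1$ and $m=k$.
\end{proof}

\begin{prop}\label{propStep}
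Let $h\geqslant3$, and suppose that $\Lambda_h$ has a pair of degree $k$. Then $\Lambda_{h+1}$ has a pair of degree
\begin{equation}\label{eqGrowth}
k'\geqslant k+\frac{2^j-2-j}2,\qquad j=\Bigl\lfloor\frac{k+1}2\Bigr\rfloor .
\end{equation}
\end{prop}

\begin{proof}
Let $Q_1,Q_2$ be the given pair. By Lemma \ref{lemInvert}, the module $\Lambda_{h+1}$ contains $Q_1(y)S/y$ and $Q_2(y)S/y$.

Let $\deg N\leqslant\deg D$. Since $Q_1$ and $Q_2$ are coprime, there is $N_2$ of degree less than $k$ with $Q_2N_2\equiv N\pmod{Q_1}$. Write $N=Q_1N_1+Q_2N_2$. As $\deg D\geqslant2k$, both $N_1$ and $N_2$ have degree at most $\deg D-k$. By Lemma \ref{lemSpan},
\[
\frac{N(y)}{yD(y)}=\frac{Q_1(y)}y\cdot\frac{N_1(y)}{D(y)}+\frac{Q_2(y)}y\cdot\frac{N_2(y)}{D(y)}\in\Lambda_{h+1}.
\]
Thus $V(tD)\subset\Lambda_{h+1}$.

It remains to find a pair among the divisors of $D$. Distribute the factors of $\Pi$ between two groups, putting each factor in turn into a group of least total degree. We get $\Pi=\Pi_1\Pi_2$, where the difference $\delta=\deg\Pi_2-\deg\Pi_1$ may be assumed to satisfy $0\leqslant\delta\leqslant j\leqslant k$. The polynomials
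\[
t^k\,\Pi_1\qquad\text{and}\qquad(t-1)^{k-\delta}\,\Pi_2
\]
are coprime divisors of $D$ of the same degree $k'=k+(\deg\Pi-\delta)/2$. Now \eqref{eqGrowth} follows from \eqref{eqDegPi}.
\end{proof}

\begin{thm}\label{thmUpper}
If $\lambda$ is a totally real algebraic integer of degree $d$, then $\rho(\lambda)\leqslant\log^*d+11$.
\end{thm}

\begin{proof}
We may assume that $y\notin\Z$. Fix a prime $p$. By Lemma \ref{lemStart} and Proposition \ref{propStep}, for every $i\geqslant0$ the module $\Lambda_{11+i}$ has a pair of some degree $k_i$. Here $k_0=5$, and $k_{i+1}$ is bounded below in terms of $k_i$ by \eqref{eqGrowth}. The right hand side of \eqref{eqGrowth} increases with $k$, so $k_1\geqslant7$ and $k_2\geqslant12$.

We claim that $k_i\geqslant2\tow(i)+4$ for $i\geqslant2$. This is true for $i=2$. If it is true for some $i\geqslant2$, then the corresponding number $j$ satisfies $\tow(i)+2\leqslant j\leqslant k_i$. Hence
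\[
k_{i+1}\geqslant2^{j-1}+k_i-\frac j2-1\geqslant2\tow(i+1)+\frac{k_i}2-1\geqslant2\tow(i+1)+4 .
\]
In particular, $k_i\geqslant\tow(i)$ for all $i\geqslant0$.

For $i=\log^*d$ we get $k_i\geqslant d\geqslant e$. So $1\in\Lambda_{11+i}$ by Lemma \ref{lemInvert}. The number $i$ does not depend on $p$, and Proposition \ref{propLocalGlobal} completes the proof.
\end{proof}

\begin{cor}
Every monic polynomial $f\in\Z[x]$ of degree $d$ with only real roots divides the characteristic polynomial of a tree of radius at most $\log^*d+12$.
\end{cor}

\begin{proof}
Let $g$ be an irreducible factor of $f$, of multiplicity $m_g$. Choose a rooted tree $T_g$ of height at most $\log^*d+11$ with $g\mid\varphi_{T_g}$. Attach $m_g+1$ copies of each $T_g$ to a new root. By the first identity in \eqref{eqRec}, the characteristic polynomial of the resulting tree is divisible by every $\varphi_{T_g}^{m_g}$, and hence by $f$.
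\end{proof}

\section{Matrices of bounded tree-depth}\label{secDepth}

A graph has \emph{tree-depth} at most $\tau$ if there is a rooted forest on its vertex set such that every vertex has fewer than $\tau$ proper ancestors, and every edge of the graph joins a vertex to one of its ancestors, see \cite[Chapter 6]{NO}. A tree of height $h$ has tree-depth at most $h+1$. The tree-depth of a square matrix $A$ is that of the graph in which distinct indices $u,v$ are adjacent when $A_{uv}\neq0$ or $A_{vu}\neq0$.

\begin{prop}\label{propDepth}
Let $A$ be an integer matrix, not necessarily symmetric, of tree-depth at most $\tau$. Then every irreducible factor of $\det(xI-A)$ in $\F_2[x]$ has degree at most $\tow(\tau-1+\log^*(8\tau))$.
\end{prop}

\begin{proof}
We work over $\F_2$ and fix a forest as in the definition. For a vertex $v$, let $\alpha$ be the list of its proper ancestors, ordered from the root down, and let $T_v$ consist of $v$ and its descendants. Put
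\[
S_v=A[\alpha,T_v]\,\bigl(xI-A[T_v,T_v]\bigr)^{-1}A[T_v,\alpha].
\]
Let $\Sigma$ be the sum of the matrices $S_c$ over the children $c$ of $v$. Its rows and columns are indexed by $\alpha$ and $v$. There are no entries of $A$ between the subtrees of different children. So the Schur complement formula gives
\begin{gather*}
\det(xI-A)=\prod_vm_v,\qquad m_v=x-A_{vv}-\Sigma_{vv},\\
S_v=\Sigma[\alpha,\alpha]+\frac1{m_v}\bigl(A[\alpha,v]+\Sigma[\alpha,v]\bigr)\bigl(A[v,\alpha]+\Sigma[v,\alpha]\bigr).
\end{gather*}

For $1\leqslant j\leqslant\tau$, let $E_j$ be the set of the matrices $S_v$ for vertices with $\tau-j$ proper ancestors, and let $E_0=\varnothing$. Put $n_j=|E_j|$. An element of $E_j$ is determined by a subset of $E_{j-1}$ and fewer than $2\tau$ entries of $A$. Hence $n_j\leqslant2^{2\tau+n_{j-1}}$.

Let $B_j$ be the monic least common denominator of all entries of the matrices in $E_j$, with $B_0=1$, and put $q_j=\deg B_j$. If $v$ has $\tau-j$ proper ancestors, then $B_{j-1}m_v$ is a polynomial of degree $q_{j-1}+1$. The entries of $S_v$ have denominators dividing $B_{j-1}\cdot(B_{j-1}m_v)$. Hence
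\[
q_j+1\leqslant(n_j+1)(q_{j-1}+1).
\]

Put $z_0=2\tau$ and $z_j=2^{3z_{j-1}}$. By induction, $n_j+1\leqslant2^{2z_{j-1}}\leqslant z_j$ and $q_j+1\leqslant z_j$. Since $4z_j\leqslant2^{4z_{j-1}}$, we have $4z_j\leqslant\tow(j+\log^*(8\tau))$. Finally, an irreducible factor of $\prod_vm_v$ divides one of the polynomials $B_{j-1}m_v$, so its degree is at most $z_{\tau-1}$.
\end{proof}

\begin{cor}
Let $\tau_d$ be the least number such that every totally real algebraic integer of degree $d$ is an eigenvalue of an integer matrix of tree-depth at most $\tau_d$. Then
\[
\log^*d+1-\log^*(8\tau_d)\leqslant\tau_d\leqslant\log^*d+12 .
\]
In particular, $\tau_d=(1+o(1))\log^*d$.
\end{cor}

\begin{proof}
Combine Lemma \ref{lemInert} with Proposition \ref{propDepth} for the first inequality, and use Theorem \ref{thmUpper} for the second.
\end{proof}

\begin{rem}
Depth-first search shows that a graph with no path on more than $\tau$ vertices has tree-depth at most $\tau$. So a class of graphs which excludes a fixed path as a subgraph does not realize all totally real algebraic integers as eigenvalues, even with arbitrary integer weights on the vertices and edges.
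\end{rem}

Our construction relies on vertices of large degree. We do not know what happens at the opposite extreme, when the tree is a path and weights are allowed.

\begin{probl}
Is every totally real algebraic integer an eigenvalue of a symmetric tridiagonal matrix with integer entries?
\end{probl}

\end{document}
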